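\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ball}{\mathrm{ball}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Quadratic Bound for Stable-Matching Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stable-matching Voronoi diagram of $n$ sites in the plane has $O(n^2)$ faces, edges, and vertices.
This closes the gap between the $\Omega(n^2)$ and $O(n^{2+\e})$ bounds of Barequet, Eppstein, Goodrich, and Mamano.
In $\R^d$, we show that the maximum number of vertices is $\Theta(n^{\lceil d/2\rceil+1})$ for odd $d\ge 3$, and is within a logarithmic factor of this for even $d\ge 4$.
We also reduce the time to construct a planar diagram in general position from cubic to nearly quadratic.
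\end{abstract}

\section{Introduction}

A Voronoi diagram sends every point of space to its nearest site, however large the cells become.
Suppose instead that each site can serve only a prescribed volume, called its \emph{appetite}, and that sites and points both prefer partners that are close.
A stable matching between sites and points, in the sense of Gale and Shapley~\cite{gale62}, then divides space into the \emph{stable-matching Voronoi diagram}.
Hoffman, Holroyd, and Peres~\cite{hoffman06} described it by a growth process.
Balls grow from all sites at unit speed, each claims the unclaimed points that it reaches, and each stops when its appetite is met.
A growing ball can pass through a stopped one and claim points on the far side, so a cell may have many components.
Barequet, Eppstein, Goodrich, and Mamano~\cite{barequet20} proved that the worst-case size of the planar diagram is $\Omega(n^2)$ and $O(n^{2+\e})$ for every $\e>0$, and conjectured that the lower bound is the truth.
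They also gave an algorithm that runs in $O(n^3\log n+n^2f(n))$ time, where $f(n)$ is the cost of a primitive that solves for one radius.

This paper has three results.
\begin{enumerate}
  \item A planar diagram has size $O(n+K)$, where $K\le\binom n2$ is the number of pairs of final disks that intersect (Theorem~\ref{thm:plane}).
  The bound is tight for all $K$, needs no general position assumption, and proves the conjecture.
  \item For fixed $d\ge3$, the maximum number of vertices in $\R^d$ is $\Omega(n^{\lceil d/2\rceil+1})$.
  The upper bound matches this for odd $d$ and exceeds it by a factor of $\log n$ for even $d$ (Theorem~\ref{thm:high}).
  \item A planar diagram in general position can be constructed in expected time $O(n^2\log n+n\log n\cdot f(n))$ (Theorem~\ref{thm:alg}).
  Apart from the calls to the primitive, this is within a logarithmic factor of the worst-case output size.
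\end{enumerate}

All three come from keeping track of the time at which a point is claimed.
In the plane, time gives each straight edge a direction.
An edge can begin by leaving a stopped disk and can end by entering one.
The direct way to count these incidences, by a Davenport--Schinzel argument along each circle, gives a superlinear bound per circle.
However, it is enough to count one end of each edge, and the entries obey a linear bound.
In higher dimensions, we make the squared time an extra coordinate, which turns the growth process into a sequence of convex polyhedra.

\paragraph{Related Work.}
The diagram was introduced in~\cite{hoffman06} as a way to allocate Lebesgue measure to a Poisson process.
A discrete version was studied by Eppstein, Goodrich, and Mamano~\cite{eppstein17}.
Barequet et al.~\cite{barequet20} observed that the diagram is the projection of a lower envelope of truncated cones.
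Their upper bound follows from the general bound for envelopes~\cite{halperin94}, which in $\R^d$ gives $O(n^{d+\e})$~\cite{sharir94}.
Their lower bound uses small disks to cut many thin cells, and we reuse that device in Section~\ref{sec:lower}.

Balls that grow and then stop also occur in topological data analysis.
Cavanna, Jahanseir, and Sheehy~\cite{cavanna15} analyze such balls by treating the scale as an additional coordinate, as we do in Section~\ref{sec:lifting}.
Miller and Sheehy~\cite{miller14} and Sheehy~\cite{sheehy21} follow a power diagram through flips while some weights grow and the others are fixed.
Our algorithm does the same, and it measures areas from the triangulation in the manner of Edelsbrunner~\cite{edelsbrunner95}.

\section{Background}

\paragraph{Stable Diagrams.}
The input is a set of distinct sites $p_1,\ldots,p_n\in\R^d$ with finite appetites $a_1,\ldots,a_n>0$.
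The dimension $d\ge2$ is fixed, distances are Euclidean, and $\ball(p,r)$ is closed.
Consider an assignment of disjoint sets of volumes $a_1,\ldots,a_n$ to the sites.
The \emph{bounding radius} $r_i$ is the essential supremum of $|x-p_i|$ over the set assigned to $p_i$.
A point $x$ \emph{blocks} with $p_i$ if $|x-p_i|<r_i$ and $x$ is either unassigned or assigned to a site farther than $p_i$.
The assignment is \emph{stable} if almost no point blocks with any site.
A stable assignment exists and is unique up to null sets~\cite{hoffman06,barequet20}.

We say that site $i$ is \emph{in range} at $x$ if $|x-p_i|<r_i$.
Stability says exactly that almost every point goes to the nearest site in range, and is unassigned if there is none.
The radii are finite, because otherwise almost all of $\R^d$ would be assigned.
So the cell of $p_i$ is, up to a null set,
\[
  C_i:=\{x \mid |x-p_i|<r_i \text{ and } |x-p_s|>\min(r_s,|x-p_i|)\text{ for all } s\ne i\}.
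\]
Conversely, choose any positive radii.
Each set $C_i$ contains a neighborhood of $p_i$ and has bounding radius at most $r_i$, so these sets form the stable diagram for the appetites $\mathrm{vol}(C_i)$.
To bound the size of diagrams, we may therefore work with radii and ignore appetites.
We number the sites so that $r_1\le\cdots\le r_n$, and write $B_i:=\ball(p_i,r_i)$ and $\Gamma_i:=\partial B_i$.

\paragraph{Arrival Times.}
The \emph{arrival time} at $x$ is
\[
  t(x):=\min\{|x-p_i| \mid i \text{ is in range at } x\},
\]
with $t(x)=\infty$ if no site is in range.
The \emph{arrivals} and the \emph{walls} at $x$ are
\[
  A(x):=\{i \mid |x-p_i|=t(x)\le r_i\}
  \quad\text{and}\quad
  W(x):=\{i \mid |x-p_i|=r_i\le t(x)\}.
\]
For every site $i$,
\begin{equation}\label{eq:tight}
  |x-p_i|\ge\min(r_i,t(x)),\quad\text{with equality if and only if } i\in A(x)\cup W(x).
\end{equation}
Near $x$, the cells are separated only by the bisectors of the arrivals and the spheres of the walls.
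We call $x$ a \emph{vertex} if it is an isolated solution $y$ of the system
\begin{equation}\label{eq:vertex}
  |y-p_j|=|y-p_k| \quad (j,k\in A(x)),\qquad |y-p_i|=r_i \quad (i\in W(x)).
\end{equation}
The \emph{skeleton} is the set of points with $W(x)\neq\emptyset$ or $|A(x)|\ge2$.
Every other point lies in one of the open cells $C_i$ or outside all of the balls.
In the plane, the skeleton consists of segments and circular arcs, and the \emph{size} of the diagram is its total number of vertices, edges, and faces.

\paragraph{Polyhedra and Power Diagrams.}
By the Upper Bound Theorem~\cite{mcmullen70}, an intersection of at most $n$ closed halfspaces in $\R^D$, for fixed $D\ge2$, has $O(n^{\lfloor D/2\rfloor})$ faces.
If a point lies in the relative interior of a face, then the affine hull of that face is the solution set of the constraints that are tight at the point.

Given weights $\omega_i$, the \emph{power} of $x$ with respect to site $i$ is $|x-p_i|^2-\omega_i$.
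The \emph{power diagram} assigns each point to a site of least power~\cite{aurenhammer87}.
Its cells are convex, and it is the Voronoi diagram when the weights are equal.
In the plane, a power diagram of $m$ sites has $O(m)$ vertices and at most $3(m-1)$ edges.
Its dual is the \emph{regular triangulation}.

\section{Counting Edges in the Plane}
\label{sec:plane}

Let $d=2$.
Let $k_l$ be the number of other disks that meet $B_l$, and let $K:=\frac12\sum_l k_l$.
We say that site $j$ \emph{wins} the point $x$ if $|x-p_j|=t(x)<r_j$.
A point $x\in\Gamma_l$ is an \emph{entry} of $\Gamma_l$ if it has two distinct winners $j$ and $k$ such that
\begin{equation}\label{eq:entry}
  (2x-p_j-p_k)\cdot(x-p_l)\le0.
\end{equation}
The circles growing from $p_j$ and $p_k$ cross at a point that moves along their bisector, away from their midpoint.
Condition~\eqref{eq:entry} says that this point is moving into $B_l$ or tangentially to it.

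\begin{lemma}[Entry Lemma]\label{lem:entry}
  The circle $\Gamma_l$ has at most $10k_l$ entries.
\end{lemma}
\begin{proof}
  Only the $k_l$ other sites whose disks meet $B_l$ can be in range on $\Gamma_l$, so we may assume that $k_l\ge1$.
  For each of these sites, mark the points where its bounding circle meets $\Gamma_l$, and the points of $\Gamma_l$ nearest to it and farthest from it.
  There are at most $4k_l$ marks, and they cut $\Gamma_l$ into at most $4k_l$ open arcs.
  On each arc, the set of sites in range is constant, and the distance to each of them is strictly monotone.

  Let $x$ be an unmarked entry, with winners $j$ and $k$ satisfying~\eqref{eq:entry}.
  Let $\nu$ be the outward unit normal of $\Gamma_l$ at $x$ and let $e$ be a unit tangent.
  Write
  \[
    x-p_j=u_j\nu+v_je \quad\text{and}\quad x-p_k=u_k\nu+v_ke.
  \]
  Then $u_j^2+v_j^2=u_k^2+v_k^2$ and $u_j+u_k\le0$.
  The numbers $v_j$ and $v_k$ have the signs of the derivatives of the two distances in direction $e$.
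  They are nonzero because $x$ is unmarked.

  First, suppose that they have opposite signs.
  On the arc containing $x$, let $g^+$ be the minimum of the increasing distance functions of sites in range, and let $g^-$ be the minimum of the decreasing ones.
  Then $g^+(x)=g^-(x)=t(x)$.
  Since $g^+$ is strictly increasing and $g^-$ is strictly decreasing, this happens at most once on each arc.
  So there are at most $4k_l$ such entries.

  Next, suppose that they have the same sign, and choose $e$ so that both are positive.
  Since $p_j\ne p_k$, we have $u_j\ne u_k$, and we name the winners so that $u_k<u_j$.
  Then $u_k^2-u_j^2=(u_k-u_j)(u_k+u_j)\ge0$, and so $v_k\le v_j$.
  Let $\gamma$ be the half of $\Gamma_l$ that contains $x$ and runs from the point nearest to $p_k$ to the point farthest from $p_k$.
  Its direction at $x$ is $e$.
  Any point $z$ that precedes $x$ on $\gamma$ is less than half a turn behind $x$, so $(z-x)\cdot\nu<0$ and $(z-x)\cdot e<0$.
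  Therefore,
  \begin{align*}
    |z-p_k|^2-|z-p_j|^2
      &=2(z-x)\cdot(p_j-p_k)\\
      &=2(u_k-u_j)\,(z-x)\cdot\nu+2(v_k-v_j)\,(z-x)\cdot e>0.
  \end{align*}
  It follows that $|z-p_j|<|z-p_k|<|x-p_k|=t(x)<r_j$.
  So $j$ is in range at $z$ and is closer than $k$.
  This shows that $x$ is the first point of $\gamma$ that $k$ wins.
  There are $k_l$ choices for $k$ and two for $\gamma$, so there are at most $2k_l$ such entries.

  Together with the marks, this gives at most $10k_l$ entries.
\end{proof}

A \emph{straight edge} of the pair $\{j,k\}$ is a connected component of the set where $A(x)=\{j,k\}$ and $W(x)=\emptyset$.
By~\eqref{eq:tight}, this is the set of points $x$ such that, for $t=|x-p_j|=|x-p_k|$,
\begin{equation}\label{eq:edge}
  t<\min(r_j,r_k)\quad\text{and}\quad |x-p_s|>\min(r_s,t)\text{ for all } s\notin\{j,k\}.
\end{equation}
So a straight edge is a bounded open segment of the bisector.
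Its \emph{head} is the endpoint farther from the midpoint $\mu:=(p_j+p_k)/2$, with ties broken arbitrarily.
The edge approaches its head from the side of $\mu$, so the pair and the head determine the edge.

\begin{lemma}\label{lem:straight}
  There are at most $28K$ straight edges.
\end{lemma}
\begin{proof}
  Let $x$ be the head of a straight edge of $\{j,k\}$, and let $t=|x-p_j|$.
  At $x$, the inequalities~\eqref{eq:edge} hold weakly, and at least one is an equality.
  We take the first of the following cases that applies.

  \emph{Case 1: $t=\min(r_j,r_k)$.}
  The disks $B_j$ and $B_k$ meet, and their bisector has at most two points at distance $t$ from $p_j$.
  This case accounts for at most $2K$ edges.

  \emph{Case 2: some $s\notin\{j,k\}$ has $|x-p_s|=t\le r_s$.}
  Let $i=\min\{j,k,s\}$.
  Let $S_i$ consist of $i$ and all indices $i'>i$ such that $B_{i'}$ meets $B_i$.
  Then $j,k,s\in S_i$, and every site of $S_i$ has radius at least $t$.
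  Every point $y$ of the edge has $|y-p_j|\le t$, so by~\eqref{eq:edge}, $j$ and $k$ are its only nearest sites in $S_i$.
  The straight edge therefore lies in an edge of the ordinary Voronoi diagram of $S_i$.
  The point $x$ is an endpoint of that Voronoi edge, because $s$ is equally near there.
  This case accounts for at most $\sum_i 6(|S_i|-1)=6K$ edges.

  \emph{Case 3: some $l$ has $|x-p_l|=r_l<t$.}
  Since the first two cases fail, $j$ and $k$ are the only winners of $x$, so $x$ determines the edge.
  By~\eqref{eq:edge}, the points of the edge close to $x$ lie outside $B_l$.
  They lie in direction $\mu-x$ from $x$, so $(\mu-x)\cdot(x-p_l)\ge0$.
  This is~\eqref{eq:entry}, and so $x$ is an entry of $\Gamma_l$.
  By the Entry Lemma, this case accounts for at most $\sum_l 10k_l=20K$ edges.
\end{proof}

\begin{theorem}\label{thm:plane}
  A stable-matching Voronoi diagram of $n$ sites in the plane, with $K$ intersecting pairs of bounding disks, has size $O(n+K)$.
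  In particular, the worst-case size is $\Theta(n^2)$.
\end{theorem}
\begin{proof}
  Let $X_l:=\{x\mid l\in W(x)\}$.
  This is the set of points of $\Gamma_l$ with $|x-p_s|\ge\min(r_s,r_l)$ for all $s$.
  It is obtained from $\Gamma_l$ by removing at most $k_l$ open disks, so it has at most $\max(1,k_l)$ components.

  Consider a point $x$ of the skeleton that is in no $X_l$.
  If $|A(x)|=2$, it lies on a straight edge.
  If $|A(x)|\ge3$, then near $x$ the diagram is the Voronoi diagram of $A(x)$, and $x$ is an endpoint of a straight edge.
  So the skeleton is the union of the sets $X_l$ and the closures of the straight edges.
  The straight edges are disjoint from each other and from the sets $X_l$.

  Make the skeleton a plane graph by placing nodes at the endpoints of the straight edges, at the endpoints of the components of each $X_l$, and at the points of each $X_l$ that lie on a second bounding circle.
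  Add one node to any $X_l$ that is a full circle.
  These nodes include all the vertices.
  The number of edges in $X_l$ is at most the number of nodes in $X_l$.
  That number is $O(1+k_l)$, plus the number of endpoints of straight edges that lie on $\Gamma_l$ and on no other bounding circle.
  By Lemma~\ref{lem:straight}, the graph has $O(n+K)$ nodes and edges.
  By Euler's formula, it has $O(n+K)$ faces.
  The $\Omega(n^2)$ bound is~\cite[Lemma~12]{barequet20}.
\end{proof}

The dependence on $K$ is also tight.
Placing $\lfloor n/m\rfloor$ copies of the quadratic example on $m$ sites far apart gives size $\Omega(nm)$ with fewer than $nm$ intersecting pairs.

\section{Lifting the Balls}
\label{sec:lifting}

We now allow any dimension $d$.
Lift $x\in\R^d$ to $\hat x:=(x,|x|^2)\in\R^{d+1}$, and define the affine functions
\[
  h_i(x,z):=z-2p_i\cdot x+|p_i|^2,\qquad\text{so that}\qquad h_i(\hat x)=|x-p_i|^2.
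\]
The points outside the open balls at time $s$ are those that lift into the polyhedron
\[
  Q(s):=\{(x,z)\in\R^{d+1}\mid h_i(x,z)\ge\min(s,r_i)^2\text{ for all } i\}.
\]
To let time vary, we add a coordinate $\tau$ for its square.
For integers $0\le b\le c$, let
\[
  \Pi(b,c):=\{(x,z,\tau)\in\R^{d+2}\mid h_i(x,z)\ge r_i^2\text{ for } i\le b,\ \ h_i(x,z)\ge\tau\text{ for } i>c\}.
\]
Here the first $b$ balls have stopped, those after $c$ are growing, and the rest are ignored.

We charge each vertex of the diagram to a face of one of these polyhedra.
Given a face $F$, consider the points $y\in\R^d$ such that $\hat y$, or $(\hat y,\tau)$ for some $\tau$, lies in the affine hull of $F$.
They form an intersection of spheres and hyperplanes, which is empty, a sphere, or an affine subspace.
Such a set has at most two isolated points.
We charge only these points to $F$, so every face is charged at most twice.

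\begin{lemma}\label{lem:static}
  There are $O(n^{\lceil d/2\rceil+1})$ vertices $x$ with $|A(x)|\le1$ or $A(x)\cap W(x)\ne\emptyset$.
\end{lemma}
\begin{proof}
  For such a vertex, $W(x)$ is not empty, since otherwise~\eqref{eq:vertex} would have no equations.
  Let $s$ be the largest radius in $W(x)$.
  Then $s\le t(x)$, so $\hat x\in Q(s)$ by~\eqref{eq:tight}, and the constraints of $W(x)$ are tight.
  If $A(x)\cap W(x)\neq\emptyset$, then $s=t(x)$ and the constraints of $A(x)$ are tight as well.
  In either case, the tight constraints imply~\eqref{eq:vertex}.
  So we may charge $x$ to the face of $Q(s)$ that has $\hat x$ in its relative interior.
  There are at most $n$ values of $s$, and each $Q(s)$ has $O(n^{\lfloor (d+1)/2\rfloor})=O(n^{\lceil d/2\rceil})$ faces.
\end{proof}

\begin{lemma}\label{lem:moving}
  The number of remaining vertices is $O(n^{\lfloor d/2\rfloor+2})$, and it is also $O(n^{\lceil d/2\rceil+1}\log n)$.
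\end{lemma}
\begin{proof}
  Let $x$ be a vertex with $|A(x)|\ge2$ and $A(x)\cap W(x)=\emptyset$.
  Let $m$ be the number of radii that are at most $t(x)$.
  The indices in $W(x)$ are at most $m$, and those in $A(x)$ exceed $m$.

  Suppose that $b\le m\le c$ and that $(b,c]$ contains no index of $A(x)\cup W(x)$.
  By~\eqref{eq:tight}, the point $(\hat x,t(x)^2)$ lies in $\Pi(b,c)$, and its tight constraints are exactly those of $A(x)\cup W(x)$.
  Eliminating $\tau$ from them gives~\eqref{eq:vertex}.
  So we may charge $x$ to the face of $\Pi(b,c)$ that has this point in its relative interior.
  The choice $b=c=m$ uses at most $n+1$ polyhedra, each with $O(n^{\lfloor d/2\rfloor+1})$ faces.
  This proves the first bound.

  For the second bound, we ignore as many sites as we can.
  Let $L$ be the least integer with $2^L>n$.
  For $0\le q\le L$, let $b_q:=2^q\lfloor m/2^q\rfloor$ and $c_q:=b_q+2^q-1$.
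  The interval $(b_0,c_0]$ is empty, and $(b_L,c_L]$ contains every index.
  So for some $q<L$, the interval $(b_q,c_q]$ misses $A(x)\cup W(x)$ while $(b_{q+1},c_{q+1}]$ contains an index $i\in A(x)\cup W(x)$.
  We charge $x$ to a face of $\Pi(b_q,c_q)$.
  This face lies in the hyperplane of constraint $i$.

  The part of $\Pi(b_q,c_q)$ in that hyperplane is a polyhedron in a space of dimension $d+1$, so it has $O(n^{\lceil d/2\rceil})$ faces.
  The number of possible triples $(q,b_q,i)$ is at most
  \[
    \sum_{q<L}2^{L-q}\cdot2^{q+1}=O(n\log n).\qedhere
  \]
\end{proof}

\section{A Lower Bound}
\label{sec:lower}

The construction starts in a plane, where we make quadratically many pairs of walls cross at points that are reached first by one common site.
We then replace that site with a tiny cluster, so that each crossing splits into one vertex for every Voronoi vertex of the cluster.
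We use Klee's theorem~\cite{klee80} that the Voronoi diagram of $N$ points in $\R^k$ can have $\Omega(N^{\lceil k/2\rceil})$ vertices.
For $k=1$, these are just the midpoints of consecutive points.

\begin{proposition}\label{prop:lower}
  For $d\ge3$, there are diagrams of $3N$ sites in $\R^d$ with $\Omega(N^{\lceil d/2\rceil+1})$ vertices.
\end{proposition}
\begin{proof}
  Write $\R^d=\R^{d-2}\times\R^2$, and give the plane $\Lambda:=\{0\}\times\R^2$ coordinates $y=(y_1,y_2)$.
  Let $\kappa:=1/(200N^4)$, and fix a unit vector $w\in\R^{d-2}$.

  For $1\le m\le N$, set
  \[
    \beta_m:=2+2m\kappa,\qquad \rho_m:=\beta_m-1+\kappa,\qquad \eta_m:=\sqrt{2\beta_m-1}.
  \]
  Place a \emph{large} site at $q_m:=(\eta_mw,(1,0))$ with radius $(\rho_m^2+\eta_m^2)^{1/2}$.
  Its sphere meets $\Lambda$ in the circle $\gamma_m$ with center $(1,0)$ and radius $\rho_m>1$.
  For $y\in\Lambda$,
  \begin{equation}\label{eq:large}
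    |y-q_m|^2=|y|^2-2(y_1-\beta_m).
  \end{equation}
  For $1\le i\le N$, place a \emph{small} site at $z_i:=(2,10N\kappa i)\in\Lambda$ with radius $4N\kappa$.
  The small balls are disjoint.
  Their points in $\Lambda$ satisfy $y_1>1$ and $y_2^2\le(14N^2\kappa)^2<\kappa$.

  A point of $\gamma_m$ with $y_1>1$ and $y_2^2<\kappa$ has $y_1-1=(\rho_m^2-y_2^2)^{1/2}>\rho_m-\kappa$, and so
  \begin{equation}\label{eq:slab}
    \beta_m<y_1\le\beta_m+\kappa.
  \end{equation}
  In particular, $\gamma_m$ passes within distance $(2N+1)\kappa<4N\kappa$ of $z_i$.
  It therefore crosses the $i$th small circle transversally.
  Let $y$ be such a crossing.
  It has the following properties.
  \begin{enumerate}
    \item Both $z_i$ and $q_m$ are strictly closer to $y$ than the origin is. For $q_m$, this follows from~\eqref{eq:large} and~\eqref{eq:slab}.
    \item For $m'>m$, the site $q_{m'}$ is strictly farther from $y$ than the origin is, because $y_1\le\beta_m+\kappa<\beta_{m'}$.
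    \item The point $y$ is outside the closed ball of $q_{m'}$ for $m'<m$, because $\rho_{m'}<\rho_m$. It is also outside the other small balls.
  \end{enumerate}

  Now take $N$ points in $\R^{d-2}$ whose Voronoi diagram has $\Omega(N^{\lceil d/2\rceil-1})$ vertices.
  For each of these points $p$, place a \emph{cluster} site at $(\delta p,0)$ with radius $10$, where $\delta>0$ is small.
  Let $v$ be one of the Voronoi vertices.
  All points of the plane $\{\delta v\}\times\R^2$ have the same set $A_v$ of nearest cluster sites, and this plane is exactly the set of points equidistant from $A_v$.
  As $\delta\to0$, the plane tends to $\Lambda$.
  By transversality, the spheres of $q_m$ and $z_i$ cross in it at a point $x$ that tends to $y$.
  The distance from $x$ to the cluster tends to $|y|<10$, and the three strict properties persist.
  So for small $\delta$, we have $A(x)=A_v$, the walls at $x$ are $q_m$ and $z_i$, and $x$ is a vertex.
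  Different triples $(v,m,i)$ give different vertices.

  Finally, the chosen radii are the bounding radii of the resulting diagram.
  The cells of $q_m$ and $z_i$ come arbitrarily close to $x$.
  The cell of each cluster site reaches distance $10$, because the large and small balls lie within distance $5$ of the origin.
\end{proof}

\begin{theorem}\label{thm:high}
  For odd $d\ge3$, the maximum number of vertices of a stable-matching Voronoi diagram of $n$ sites in $\R^d$ is $\Theta(n^{(d+3)/2})$.
  For even $d\ge4$, it is $\Omega(n^{d/2+1})$ and $O(n^{d/2+1}\log n)$.
\end{theorem}
\begin{proof}
  Combine Proposition~\ref{prop:lower} with Lemmas~\ref{lem:static} and~\ref{lem:moving}.
  For odd $d$, use the first bound of Lemma~\ref{lem:moving}, since then $\lfloor d/2\rfloor+2=\lceil d/2\rceil+1$.
  For even $d$, use the second.
\end{proof}

\section{Algorithms}
\label{sec:algorithms}

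We return to the plane, where the input is now the appetites and the radii must be found.
This cannot be done exactly in an algebraic model of computation~\cite{barequet20}.
Following~\cite{barequet20}, we isolate the difficulty in a primitive.
It takes a convex polygon $P$, a point $p\in P$, at most $n$ disks, and a number $a>0$.
It returns the least $r$ such that the part of $P\cap\ball(p,r)$ outside the disks has area $a$, in time $f(n)$.
All other steps run on a real RAM with square roots and inverse trigonometric functions.

The algorithm simulates the growth process in the parameter $\tau=t^2$.
Section~\ref{sub:flips} shows that the power diagram of the disks changes $O(n^2)$ times.
Section~\ref{sub:areas} maintains a formula for the area claimed by each site, and Section~\ref{sub:stops} uses these formulas to decide when the disks stop.

We assume \emph{general position} in the following sense.
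No three sites are collinear, and four sites have equal power at a common point only at isolated times.
Distinct events, including stops and events that are simulated and later undone, happen at distinct times.

\subsection{Counting Flips}
\label{sub:flips}

Give site $i$ the weight $\min(\tau,r_i^2)$.
\emph{Phase} $m$ is the period in which exactly the sites $1,\ldots,m$ have stopped.
A growing site has the largest weight, so it lies in the interior of its own power cell.
The cell of a stopped site can only shrink.
So no site ever re-enters the regular triangulation.
The triangulation changes only by \emph{flips}, each of which exchanges a diagonal or removes a vertex of degree three~\cite{edelsbrunner96}.
A flip happens when four sites have the least power at one point.

\begin{lemma}\label{lem:flips}
  The growth process has $O(n^2)$ flips.
\end{lemma}
\begin{proof}
  Let $V_m$ be the Voronoi diagram of the sites $m+1,\ldots,n$.
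  Let $D_m$ be the power diagram of the sites $1,\ldots,m$ with weights $r_i^2$.
  Consider a flip at a point $x$ in phase $m$.
  Sites of the same status keep their differences in power throughout the phase.
  So by general position, the flip involves a stopped site $i$ and a growing site $j$, and its time is
  \begin{equation}\label{eq:time}
    \tau=|x-p_j|^2-|x-p_i|^2+r_i^2.
  \end{equation}
  Here $j$ is a site of $V_m$ nearest to $x$ and $i$ is a site of $D_m$ of least power, so $x$ and $m$ determine $\tau$.
  If three of the four sites have the same status, then $x$ is a vertex of $V_m$ or of $D_m$.
  There are $O(n)$ such flips in each phase.

  It remains to count flips with sites $i'<i\le m<j<j'$.
  Let $L(jj')$ be the number of indices $m'$ for which $jj'$ defines an edge of $V_{m'}$.
  Let $L(ii')$ be the number for which $ii'$ defines an edge of $D_{m'}$.
  Each of these two quantities sums to $O(n^2)$ over all pairs, because each diagram has $O(n)$ edges.

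  Deleting other sites keeps $x$ on both edges.
  So $x$ lies on the edge $jj'$ of $V_{m'}$ for $m\le m'<j$, and on the edge $ii'$ of $D_{m'}$ for $i\le m'\le m$.
  Thus $j-m\le L(jj')$ and $m-i<L(ii')$, and it follows that
  \[
    j-i<2L(jj')\qquad\text{or}\qquad j-i<2L(ii').
  \]
  By general position, the lines supporting the two edges are distinct, so they cross at $x$.

  In the first case, the pair $jj'$ leaves fewer than $2L(jj')$ choices for $i$.
  The point $x$ is then an endpoint of the intersection of the bisector of $jj'$ with the convex cell of $i$ in $D_i$, and~\eqref{eq:time} gives the time.
  So there are at most $4L(jj')$ such flips for each pair $jj'$.
  In the second case, the pair $ii'$ leaves fewer than $2L(ii')$ choices for $j$.
  The point $x$ is an endpoint of the intersection of the line of equal power of $ii'$ with the cell of $j$ in $V_{j-1}$.
  So there are at most $4L(ii')$ such flips for each pair $ii'$.
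  Summing over the pairs gives $O(n^2)$.
\end{proof}

\subsection{Maintaining the Areas}
\label{sub:areas}

For each edge $ij$ of the regular triangulation, let $\chi_{ij}\in\{0,1,2\}$ be the number of points where the current circles of $i$ and $j$ meet on the dual edge of the power diagram.
An \emph{event} is a flip or a change in these numbers.
The number $\chi_{ij}$ changes only when the two circles are tangent or when the power of an endpoint of the dual edge passes through zero.
Both conditions, like the condition for a flip, are equations of degree at most two in $\tau$.
They involve only the sites of the triangles incident to $ij$.

We keep the next event of each edge in a priority queue, as in a kinetic data structure~\cite{basch99}.
An event takes $O(\log n)$ time, and rebuilding the queue after a stop takes $O(n\log n)$ time.
An edge has $O(1)$ events while its incident triangles and the phase stay the same.
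A flip affects $O(1)$ edges and a stop affects $O(n)$ edges.
So by Lemma~\ref{lem:flips}, the growth process has $O(n^2)$ events.

Let $F_i(\tau)$ be the area that site $i$ has claimed by time $\tau$.
Let $I_{ij}(\tau)$ be the area of the intersection of the current disks of $i$ and $j$, which can be evaluated in constant time.
Set $\sigma_j=1/2$ if $j$ has stopped and $\sigma_j=1/4$ if it is growing.

\begin{lemma}\label{lem:area}
  Between consecutive events and stops, every growing site $i$ satisfies
  \[
    F_i(\tau)=\alpha_i+\beta_i\tau-\sum_{j}\chi_{ij}\sigma_jI_{ij}(\tau),
  \]
  where the sum is over its neighbors in the triangulation and $\alpha_i,\beta_i$ are constants.
  All of these formulas can be updated in $O(1)$ time at an event and in $O(n)$ time at a stop.
  They can all be evaluated at a given time in $O(n)$ time.
\end{lemma}
\begin{proof}
  Let $\phi_i(\tau)$ be the angular measure of the part of the circle of $i$ that is outside the other open disks.
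  This is the part inside the power cell of $i$, so $\phi_i$ is continuous.
  In polar coordinates, $F_i'=\phi_i/2$.

  The arc of the circle inside the disk of $j$ is centered on the fixed direction $p_j-p_i$.
  Let $\theta_{ij}(\tau)$ be half of its angle.
  Each uncovered arc begins at the end of one such arc and ends at the beginning of one.
  Exactly $\chi_{ij}$ of these endpoints belong to $j$.
  So between events, $\phi_i$ is a constant minus $\sum_j\chi_{ij}\theta_{ij}$.
  When the two circles cross, $I_{ij}'=\theta_{ij}$ if $j$ has stopped and $I_{ij}'=2\theta_{ij}$ if it is growing.
  Integrating gives the formula.

  An event changes $O(1)$ terms, and a stop changes $O(n)$ terms.
  The functions $F_i$ and $F_i'$ are continuous, so the corrections to $\alpha_i$ and $\beta_i$ can be computed from the changed terms alone.
  The total number of terms is at most twice the number of edges, which is $O(n)$.
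\end{proof}

\subsection{Finding the Stopping Times}
\label{sub:stops}

Call a growing site \emph{sated} at time $\tau$ if $F_i(\tau)\ge a_i$.
Testing all sites after every event could take cubic time, so Algorithm~\ref{alg:main} tests them once per batch of $n$ events and backs up when it has gone too far.

We add a final event at time $T:=\frac1\pi\sum_i a_i$.
At that time, a growing disk has area $\sum_ia_i$ and all of it has been claimed.
The stopped sites hold exactly their appetites, so some growing site is sated.

\begin{algorithm}[ht]
  \caption{Computing the radii}
  \label{alg:main}
  \begin{algorithmic}[1]
    \Procedure{FindRadii}{$p_1,\ldots,p_n,a_1,\ldots,a_n$}
      \State build the Delaunay triangulation and the queue, and set $F_i(\tau)=\pi\tau$
      \While{some site is growing}
        \State save the state, and let $\tau_0$ be the current time
        \State process $n$ events, or all events up to $T$ if there are fewer
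        \State let $\tau_1<\cdots<\tau_k$ be their times
        \If{some growing site is sated at $\tau_k$}
          \State binary search for the first $\tau_g$ at which a growing site is sated
          \State restore the state to just after $\tau_{g-1}$
          \State $Y\gets$ the growing sites that are sated at $\tau_g$
          \While{$Y\neq\emptyset$}
            \State remove a uniformly random site $i$ from $Y$
            \State $\tau^*\gets$ the first time at which $i$ is sated\label{line:primitive}
            \State keep in $Y$ only the sites that are sated at $\tau^*$
          \EndWhile
          \State advance to $\tau^*$ and stop site $i$ with radius $\sqrt{\tau^*}$
          \State update the formulas and rebuild the queue
        \EndIf
      \EndWhile
    \EndProcedure
  \end{algorithmic}
\end{algorithm}

Line~\ref{line:primitive} is one call to the primitive.
The polygon is the Voronoi cell of $p_i$ among the growing sites.
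The disks are the stopped disks together with $\ball(p_i,\sqrt{\tau_{g-1}})$, and the required area is $a_i-F_i(\tau_{g-1})$.
Until another site stops, the new points that $i$ claims are exactly the points of this polygon, outside these disks, that its circle reaches.

\begin{theorem}\label{thm:alg}
  The stable-matching Voronoi diagram of $n$ sites in the plane, in general position, can be constructed in $O(n^2\log n)$ expected time plus an expected $O(n\log n)$ calls to the primitive.
\end{theorem}
\begin{proof}
  The simulation agrees with the growth process until the first time that a growing site is sated.
  The functions $F_i$ are nondecreasing, so the binary search finds the interval containing that time, and the inner loop ends with the site that is sated first.
  Thus every site stops when it has claimed exactly its appetite.
  The cells $C_i$ of the resulting radii have areas $a_i$, and so they form the stable diagram.

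  Each pass through the outer loop either stops a site or keeps $n$ of the $O(n^2)$ events of the growth process.
  So there are $O(n)$ passes.
  In each pass, it takes $O(n\log n)$ time to process and restore the events, rebuild the queue, and compute the Voronoi diagram of the growing sites.
  Each step of the binary search replays the recorded changes to the formulas and evaluates them, which takes $O(n)$ time by Lemma~\ref{lem:area}.
  Each iteration of the inner loop takes $O(n)$ time and one call to the primitive, and in expectation it removes at least half of $Y$.
  So the inner loop has $O(\log n)$ iterations in expectation.
  The bounds follow by summing over the passes.

  It remains to report the diagram.
  The straight edges are traced by the points where two growing circles meet on their common power edge.
  These points appear and disappear only at events and stops, where we record them.
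  The set $X_l$ is the part of the circle of $l$ inside its power cell when it stops, and we record it then.
  By Theorem~\ref{thm:plane}, a plane sweep assembles these segments and arcs into a subdivision in $O(n^2\log n)$ time.
\end{proof}

\section{Conclusion}

The worst-case size of a planar stable-matching Voronoi diagram is quadratic, and the diagram can be built in nearly that time once a primitive for a single radius is given.
In higher dimensions, we determined the exponent for the number of vertices, and the exact order when the dimension is odd.
We were not able to remove the factor of $\log n$ for even $d\ge4$.
We also do not know whether $O(n)$ calls to the primitive are enough.

\end{document}
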